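\documentclass{amsart}
\usepackage{amssymb,eucal,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\mtm}{M^{-TM}}
\newcommand{\xtm}{X^{-TM}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\DeclareMathOperator*{\colim}{colim}

\title[String Topology and Koszul Duality via Local Sections]{A Short Proof of the Koszul Duality Description of Generalized String Topology}
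\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Royer's comparison theorem describes the functor $X\mapsto\xtm$, from spaces over a closed manifold $M$ to modules over $\mtm\simeq\bbD M$, as the smash product over $\Sigma^\infty_+\Omega M$ with a twisted sphere. We give a short proof. Labelling the points of a tubular neighborhood by local sections of $X$ gives strict Pontrjagin-Thom products, and a duality map which respects products and units. The Yoneda lemma splits this map, and it is then an equivalence because a sphere spectrum is indecomposable. No form of Atiyah or Poincar\'e duality is assumed. The argument also corrects the original construction of the products and identifies the action of $\bbD M$ on the twisted sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{String Topology}
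Throughout, $M$ is a connected closed smooth manifold of dimension $d$ with a basepoint. Cohen and Jones \cite{cj02} realized the loop product of Chas and Sullivan \cite{cs99} by a Pontrjagin-Thom collapse on the Thom spectrum $LM^{-TM}$. Gruher and Salvatore \cite{gs08} extended this to fiberwise monoids and their modules. Building on work of Cohen \cite{c04}, Royer \cite{royer} made $\mtm$ a strictly commutative ring and regarded $X\mapsto\xtm$ as a functor to its modules. His main theorem describes this functor through derived Koszul duality. Our purpose is to give a simpler proof of that theorem.

\subsection{Rigidifying the Products}
Embed $M$ in $\bbR^k$, and hence diagonally in each $\bbR^{mk}$. Let $\pi\colon D(m)\to M$ be its closed tubular neighborhood there, of a fixed radius $\epsilon$, and let $S(m)$ be the boundary. Royer's spectrum has $m$th space
\[
\Th_m(X)=\bigl(X\times_M D(m)\bigr)/\bigl(X\times_M S(m)\bigr).
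\]
Its structure maps need a correction. In \cite[Lemma 5.7]{royer} they are obtained by collapsing along an inclusion
\[
(X\times_MY)\times_MD(m+n)\subset\bigl(X\times_MD(m)\bigr)\times\bigl(Y\times_MD(n)\bigr).
\]
This requires $\pi(v)=\pi(v,w)=\pi(w)$ for $(v,w)\in D(m+n)$, which fails when $v$ and $w$ are distinct nearby points of $M$. The ring $\mtm$ is defined separately and is unaffected. We keep that ring, and replace the point of $X$ over $\pi(v)$ by a section of $X$ near $\pi(v)$.

\begin{thm}\label{thm:model}
There is a lax symmetric monoidal functor $(-)^{-TM}$ from fibrations over $M$ to $\mtm$-modules, with products given by Pontrjagin-Thom collapse. For $m\geq1$, the space $\xtm(m)$ is joined to $\Th_m(X)$ by a natural zigzag of based homotopy equivalences, which are identities when $X=M$.
\end{thm}

The functor is extended to all spaces over $M$ by fibrant replacement.

\subsection{The Comparison Theorem}
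Put $A=\Sigma^\infty_+\Omega M$. Its Koszul dual $\End_A(\bbS)$ is the Spanier-Whitehead dual $\bbD M$. Let $S^{-TM}$ denote $S^{-d}$ with the $A$-action classified by the stable normal bundle. Write $X_*$ for the $\Omega M$-space corresponding to $X$ under $\cT_{/M}\simeq\cT^{\,\Omega M}$, that is, the homotopy fiber at the basepoint.

\begin{thm}[{cf.\ \cite[Theorems 1.6 and 8.4]{royer}}]\label{thm:main}
There is an equivalence of $E_\infty$-rings $\alpha\colon\mtm\to\bbD M$ for which the following hold.
\begin{enumerate}
\item There is an equivalence of $\mtm$-modules
\[
\xtm\simeq\alpha^*\bigl(\Sigma^\infty_+X_*\wedge_A S^{-TM}\bigr),
\]
natural in $X\in\cT_{/M}$. Here $\bbD M=\End_A(\bbS)$ acts on $S^{-TM}=S^{-TM}\wedge\bbS$ through the second factor.
\item Let $F$ be any functor from fibrations over $M$ to $\mtm$-modules with $F(-)(m)=\Th_m$ for $m\geq1$ and $F(M)=\mtm$. Then its value on the path fibration is $S^{-TM}$ as an $A$-module. With the $\bbD M$-action that $S^{-TM}$ inherits in this way, the same formula holds for $F$.
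\end{enumerate}
\end{thm}

Part (2) is the theorem in Royer's formulation, where the bimodule is defined as the value on the path fibration. It applies to his spaces with whatever natural module structure they are given, so the result does not depend on our particular correction. Part (1) also says what the bimodule is.

The proof in \cite{royer} obtains $\alpha$ from Atiyah duality, Freudenthal's theorem and Lurie's theory of quasi-unital algebras. It then shows that $(-)^{-TM}$ preserves colimits, using point-set adjoints, mapping telescopes, and a comparison of corrected with uncorrected homotopy colimits. Finally it applies the Eilenberg-Watts theorem.

We avoid the first two stages. We write down one strictly multiplicative map from $\xtm$ to a spectrum of sections, and examine it on one Thom space at a time, where preservation of colimits is evident. The map preserves the unit, so the Yoneda lemma gives it a natural section. When $X$ is a point the source is a sphere, which has no nontrivial splitting, and this forces the map to be an equivalence. Atiyah duality comes out as the case $X=M$.

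\subsection{Notation}
Spaces are compactly generated and weak Hausdorff, and fibrations are Hurewicz fibrations. We write $U^+$ for a one-point compactification, and $\cT$ and $\cS$ for the $\infty$-categories of spaces and spectra.

\section{Preliminaries}

\subsection{Symmetric Spectra}
A $k$-symmetric spectrum is a module, in symmetric sequences of based spaces, over the commutative monoid $\bbS_k(m)=S^{mk}$. Inverting the stable equivalences gives a lax symmetric monoidal functor $E\mapsto|E|$ to $\cS$; see \cite{hov01,mmss} and \cite[Appendix A]{ns18}. In particular, commutative $\bbS_k$-algebras and their modules give $E_\infty$-rings and their modules.

Let $\sI$ be the category of nonempty finite sets and injections. It is contractible, by the natural maps $m\to m\sqcup1\leftarrow1$. We use two standard facts.
\begin{itemize}
\item[(S1)] There is a natural equivalence $\colim_{m\in\sI}\Sigma^{-mk}\Sigma^\infty E(m)\simeq|E|$.
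\item[(S2)] The functor $|-|$ takes finite levelwise homotopy limits to limits.
\end{itemize}
For $k=1$ see \cite[\S3.1]{sh00} and \cite[\S\S7--8]{mmss}. The reasons do not depend on $k$. The two sides of (S1) preserve homotopy colimits and agree on free spectra. For (S2), the suspension of a levelwise homotopy fiber maps to the cofiber by a $\pi_*$-isomorphism.

\subsection{Local Systems}
Taking homotopy fibers $a\mapsto X_a$ identifies $\cT_{/M}$ with $\Fun(M,\cT)$, and the total space is recovered as the colimit \cite{htt}. Since $M\simeq B\Omega M$, we have $\Fun(M,\cT)\simeq\cT^{\,\Omega M}$ and $\Fun(M,\cS)\simeq\Mod_A$. In these terms
\[
\colim_{a\in M}E_a\wedge L_a\simeq E\wedge_AL,
\qquad
\Gamma(E):=\lim_{a\in M}E_a\simeq\Hom_A(\bbS,E).
\]
Thus $\bbD M=\Gamma(\bbS)$. The projections $\ev_a\colon\bbD M\to\bbS$ give a local system $a\mapsto\ev_a^*\bbS$ of $\bbD M$-modules. It is the $A$-module $\bbS$ with its tautological action of $\End_A(\bbS)$. We use two formal facts.
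\begin{itemize}
\item[(L1)] Restriction along $\Sigma^\infty_+$ is an equivalence from colimit-preserving functors $\Mod_A\to\cS$ to colimit-preserving functors $\cT_{/M}\to\cS$ \cite[1.4.4.5]{ha}. We use the same name for such a functor and its restriction.
\item[(L2)] For an exact functor $T\colon\Mod_A\to\cS$, evaluation on $1\in\pi_0\Gamma(\bbS)$ is a bijection from homotopy classes of natural transformations $\Gamma\to T$ to $\pi_0T(\bbS)$. This is the Yoneda lemma, since $\Omega^\infty$ is fully faithful on exact functors \cite[1.4.2.23]{ha}.
\end{itemize}
The functor $\Gamma$ preserves colimits, because $M$ is a finite complex and $\cS$ is stable.

\section{Generalized String Topology via Local Sections}

Fix an embedding $M\subset\bbR^k$ with $k\geq1$, and any $\epsilon>0$ for which the closed normal $\epsilon$-disk bundle embeds in $\bbR^k$. We write $a$ for the diagonal image of $a\in M$ in any $\bbR^{mk}$. For $m\geq1$ the diagonal rescales lengths by $\sqrt m\geq1$, so the normal $\epsilon$-disk bundle $D(m)$ also embeds. Its projection $\pi$ is the nearest point map.

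For $m\geq0$ and $v\in\bbR^{mk}$, put
\[
U_v=\{a\in M:|v-a|<\epsilon\}.
\]
The identity
\begin{equation}\label{eq:pyth}
|(v,w)-a|^2=|v-a|^2+|w-a|^2
\end{equation}
shows that $U_{(v,w)}\subset U_v\cap U_w$. Hence the open sets $N(m)=\{v:U_v\neq\emptyset\}$ satisfy $N(m+n)\subset N(m)\times N(n)$. Put $\mtm(m)=N(m)^+$, which is $D(m)/S(m)$ for $m\geq1$. We identify every vector outside $N(m)$ with $\infty$, and set $U_\infty=\emptyset$. Concatenation of vectors descends from $\bbS_k$ to this quotient and makes it a commutative $\bbS_k$-algebra. This is Royer's ring.

\begin{const}\label{const}
For a fibration $X\to M$, let
\[
\xtm(m)=\{(v,s): v\in N(m)^+,\ s\text{ a section of }X\text{ over }U_v\}.
\]
Its basepoint is the unique pair with $v=\infty$, and $\Sigma_m$ acts on $v$, which leaves $U_v$ unchanged.

We use the compact-open topology on partial sections (cf.\ \cite{ab80}). A subbasis consists of the preimages of open subsets of $N(m)^+$ and the sets $\{(v,s):C\subset U_v,\ s(C)\subset O\}$, for $C\subset M$ compact and $O\subset X$ open. We then pass to the compactly generated refinement. As $M$ is locally compact, the usual proof of the exponential law gives the following test.
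\begin{itemize}
\item[(C)] A family $(v_z,s_z)$ is continuous in $z$ if and only if $v_z$ is continuous and $(z,a)\mapsto s_z(a)$ is continuous on the open set where $a\in U_{v_z}$.
\end{itemize}
In particular two continuous families agree on a closed set, so $\xtm(m)$ is weak Hausdorff. Define products
\begin{align*}
\xtm(m)\wedge Y^{-TM}(n)&\to(X\times_MY)^{-TM}(m+n),\\
(v,s)\wedge(w,s')&\mapsto\bigl((v,w),\,(s,s')|_{U_{(v,w)}}\bigr).
\end{align*}
\end{const}

The products are continuous by (C). They are strictly equivariant, associative, commutative and unital, because concatenation and restriction are. For $X=M$ the section is unique, and we recover the ring $\mtm$. So $(-)^{-TM}$ is a lax symmetric monoidal functor to symmetric sequences which takes the unit object to $\mtm$. It therefore lifts to a lax symmetric monoidal functor to $\mtm$-modules. The next lemma completes the proof of Theorem \ref{thm:model}.

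\begin{lemma}\label{lem:thom}
For $m\geq1$, there is a natural zigzag of based homotopy equivalences between $\xtm(m)$ and $\Th_m(X)$, consisting of identities when $X=M$.
\begin{proof}
Let $\Th'_m(X)$ be $\Th_m(X)$ with the coarser topology in which neighborhoods of the basepoint are pulled back from $N(m)^+$. The identity $\Th_m(X)\to\Th'_m(X)$ is a homotopy equivalence. An inverse doubles the normal coordinate, and so is constant near the basepoint. We show that
\[
r\colon\xtm(m)\to\Th'_m(X),\qquad r(v,s)=(s(\pi v),v),
\]
is also a homotopy equivalence.

For $a\in U_v$ and $t\in[0,1]$, the point $z=(1-t)v+ta$ lies in $N(m)$, and
\[
|v-\pi z|\leq|v-z|+|z-\pi z|\leq|v-z|+|z-a|=|v-a|<\epsilon.
\]
So $\gamma_{v,a}(t)=\pi z$ is a path in $U_v$ from $\pi v$ to $a$. It is constant if $a=\pi v$. Since $M$ is metrizable, $X\to M$ has a path-lifting function which lifts constant paths to constant paths \cite{hur55}. Put $j(x,v)=(v,s)$, where $s(a)$ is the transport of $x$ along $\gamma_{v,a}$. Then $rj$ is the identity.

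Given any $(v,s)$, let $s_t(a)$ be the transport of $s(\gamma_{v,a}(t))$ along $\gamma_{v,a}|_{[t,1]}$. Then $(v,s_t)$ is a homotopy from $jr$ to the identity. Both $j$ and this homotopy are continuous by (C).
\end{proof}
\end{lemma}

\begin{rmk}
Read through $j$ and $r$, the product of $(x,v)$ and $(y,w)$ collapses onto the tubular neighborhood of the diagonal, and transports $x$ and $y$ along short paths to the fiber over $\pi(v,w)$. This is the usual description of the string topology product.
\end{rmk}

Let $\nu_m$ be the normal bundle of $M$ in $\bbR^{mk}$. The space $\Th_m(X)$ is the homotopy cofiber of a map of fibrations over $M$, so it is the colimit of the cofibers of the maps of fibers. This gives the familiar formula (cf.\ \cite{abghr})
\begin{equation}\label{eq:thom}
T_m(X):=\Sigma^{-mk}\Sigma^\infty\Th_m(X)\simeq\colim_{a\in M}\ \Sigma^\infty_+X_a\wedge\Sigma^{-mk}S^{\nu_{m,a}}.
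\end{equation}
Thus $T_m$ is a colimit-preserving functor on $\cT_{/M}$ whose value on a point is $S^{-d}$. For $m=1$ the local system of spheres in \eqref{eq:thom} is by definition $S^{-TM}$, and we write it $a\mapsto S^{-T_aM}$. Lemma \ref{lem:thom} and (S1) give
\begin{equation}\label{eq:colim}
|\xtm|\simeq\colim_{m\in\sI}T_m(X).
\end{equation}
In particular $(-)^{-TM}$ preserves weak equivalences, and so defines a functor $\cT_{/M}\to\Mod_{\mtm}$.

\section{Multiplicative Atiyah Duality with Coefficients}

\subsection{The Duality Map}
For a closed subset $K\subset M$, let $Q_K(m)$ be the space of sections over $K$ of the sphere bundle with fibers $B_a^+$, where $B_a\subset\bbR^{mk}$ is the open $\epsilon$-ball about $a$. By \eqref{eq:pyth}, pointwise concatenation makes $Q_K$ a commutative $\bbS_k$-algebra. Its unit is given by the collapses $S^{mk}\to B_a^+$.

For $f\in Q_K(m)$ put $U_f=\{a\in K:f(a)\neq\infty\}$. As in Construction \ref{const}, the pairs $(f,s)$, with $s$ a section of $X$ over $U_f$, form a $Q_K$-module $Q_K(X)$.

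The unit $\bbS_k\to Q_M$ factors through the quotient $\mtm$. This gives a map of commutative $\bbS_k$-algebras $\alpha\colon\mtm\to Q_M$ with $U_{\alpha(v)}=U_v$, and hence a natural map of $\mtm$-modules
\[
\alpha_X\colon\xtm\to\alpha^*Q_M(X),\qquad(v,s)\mapsto(\alpha(v),s).
\]
We first check that the target has the homotopy type expected of a spectrum of sections.

\begin{lemma}\label{lem:sections}
There is an equivalence of $E_\infty$-rings $|Q_M|\simeq\bbD M$. It is the case $X=M$ of a natural equivalence of modules
\[
|Q_M(X)|\simeq\lim_{a\in M}\ \Sigma^\infty_+X_a\wedge\ev_a^*\bbS.
\]
In particular the underlying spectrum of $Q_M(X)$ is $\Gamma(X)$.
\begin{proof}
By (C), $Q_K(X)(m)$ is the space of sections over $K$ of a space over $M$ with fibers $(X_a)_+\wedge B_a^+$. Here neighborhoods of points at infinity are again pulled back from the case $X=M$. This space is a fibration over $M$: to lift a path, transport the point of $X$ and translate the vector.

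Triangulate $M$. Then $Q_M(X)=\lim_\sigma Q_\sigma(X)$, the limit being over the finite poset of simplices. Restriction of sections from $\sigma$ to $\partial\sigma$ is a fibration, so this is a levelwise homotopy limit. By (S2), $|Q_M(X)|\simeq\lim_\sigma|Q_\sigma(X)|$ as modules, and as $E_\infty$-rings when $X=M$.

Let $X_\sigma$ be the space of sections of $X$ over $\sigma$. The ring map $\bbS_k\to Q_\sigma$ and the module map
\[
(X_\sigma)_+\wedge Q_\sigma\to Q_\sigma(X),\qquad s\wedge f\mapsto(f,s|_{U_f}),
\]
are natural in $\sigma$ and $X$. Both are level equivalences, as one sees by restricting to a vertex of $\sigma$. Therefore
\[
|Q_M|\simeq\lim_\sigma\bbS,\qquad|Q_M(X)|\simeq\lim_\sigma\ \Sigma^\infty_+X_\sigma\wedge|Q_\sigma|.
\]
The nerve of the poset is the barycentric subdivision of $M$. So a diagram on it which inverts all arrows is a local system on $M$, with the same limit. Under this identification $\sigma\mapsto X_\sigma$ is $a\mapsto X_a$, and the projections $|Q_M|\to|Q_\sigma|\simeq\bbS$ are the maps $\ev_a$.
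\end{proof}
\end{lemma}

\subsection{The Splitting Argument}
The next lemma takes the place of a duality theorem.

\begin{lemma}\label{lem:key}
Let $T\colon\cT_{/M}\to\cS$ preserve colimits and take a point to $S^{-d}$. Let $\phi\colon T\to\Gamma$ be a natural transformation. If $\phi(\eta)=1\in\pi_0\bbD M$ for some $\eta\in\pi_0T(M)$, then $\phi$ is an equivalence.
\begin{proof}
Use (L1) to extend $\phi$ to $\Mod_A$, where $M$ becomes $\bbS$ and the point becomes $A$. By (L2), $\eta$ defines a transformation $\psi\colon\Gamma\to T$. The composite $\phi\psi$ fixes $1$, so it is homotopic to the identity. Hence $T\simeq\Gamma\oplus C$, where $C$ is the fiber of $\phi$. In particular
\[
S^{-d}\simeq\Gamma(A)\oplus C(A).
\]
The ring $[S^{-d},S^{-d}]=\mathbb Z$ has no idempotents besides $0$ and $1$, so one of these summands is zero. Both $\Gamma$ and $C$ preserve colimits, and $A$ generates $\Mod_A$, so one of the two functors is zero. It is not $\Gamma$, since $\Gamma(\bbS)=\bbD M$ has the sphere spectrum as a retract. Thus $C=0$.
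\end{proof}
\end{lemma}

Let $\eta_m\in\pi_0T_m(M)$ be the class of the collapse $S^{mk}\to\mtm(m)$.

\begin{prop}\label{prop:duality}
For every $m\geq1$, the composite
\[
\phi_m\colon T_m(X)\to|\xtm|\xrightarrow{\ \alpha_X\ }|Q_M(X)|\simeq\Gamma(X)
\]
is a natural equivalence, and $\phi_m(\eta_m)=1$. Consequently $\alpha_X$ is a stable equivalence.
\begin{proof}
The collapse is level $m$ of the unit of $\mtm$, and $\alpha$ is a ring map, so $\phi_m(\eta_m)=1$. By \eqref{eq:thom} and Lemma \ref{lem:key}, $\phi_m$ is an equivalence. Since $\sI$ is contractible, the induced map from the colimit \eqref{eq:colim} to $\Gamma(X)$ is an equivalence too.
\end{proof}
\end{prop}

Taking $X=M$ gives the equivalence of $E_\infty$-rings $\alpha\colon\mtm\to\bbD M$.

\subsection{Relation to Previous Work}
After the balls $B_a$ are translated to the origin, $\alpha$ is Atiyah's map \cite{a61} in the form used in \cite{c04,royer}. Moriya \cite{mor} also passes through section spectra to compare a non-unital model of $\mtm$ with $\bbD M$.

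The equivalence of spectra $\xtm\simeq\Gamma(X)$ is well known as twisted Poincar\'e duality \cite{kl01,ms06,ck09}. Klein \cite{kl06} uses it to define ring and module structures on Thom spectra. Cohen and Jones \cite{cj13} note that, for adjoint bundles, it respects the Pontrjagin-Thom product up to homotopy. We need it as an equivalence of structured modules, and so have proved it directly for the strict map $\alpha_X$.

Rezk \cite{rezk} gives a formal proof of Atiyah duality in which both triangle identities come from geometry. Lemma \ref{lem:key} needs only the one relation $\phi(\eta)=1$. It is akin to Par\'e's observation that one triangle identity makes the other composite idempotent \cite[IV.1, Exercise 4]{ml}. It is also related to the recognition of the Spivak fibration by its collapse map, for which see \cite{land}.

\section{The Comparison with Derived Koszul Duality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
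(1) By (L1) and \eqref{eq:thom}, $\phi_1$ extends to an equivalence
\[
\colim_{a\in M}E_a\wedge S^{-T_aM}\simeq\lim_{a\in M}E_a,
\]
natural in the local system of spectra $E$. Colimit-preserving functors between presentable stable $\infty$-categories are canonically $\cS$-linear, as are equivalences between such functors \cite[4.8.2.18]{ha}. So when $E$ is a local system of $\bbD M$-modules, this is an equivalence of $\bbD M$-modules. Together with Proposition \ref{prop:duality} and Lemma \ref{lem:sections}, it gives
\begin{align*}
|\xtm|&\simeq\alpha^*\lim_{a\in M}\ \Sigma^\infty_+X_a\wedge\ev_a^*\bbS\\
&\simeq\alpha^*\colim_{a\in M}\ \Sigma^\infty_+X_a\wedge\bigl(S^{-T_aM}\wedge\ev_a^*\bbS\bigr)\\
&\simeq\alpha^*\bigl(\Sigma^\infty_+X_*\wedge_AS^{-TM}\bigr),
\end{align*}
with the stated action of $\bbD M$.

(2) The structure maps of $F$ give natural transformations $T_m\to T_{m+1}$ for $m\geq1$. These take $\eta_m$ to $\eta_{m+1}$, because $F(M)=\mtm$. Under $\phi_m$ and $\phi_{m+1}$ they become endomorphisms of $\Gamma$ which fix $1$, so they are equivalences by (L1) and (L2). Every arrow of $\sI$ is a composite of standard inclusions and bijections, and $\sI$ is contractible. Hence (S1) gives a natural equivalence of spectra $|F(X)|\simeq T_1(X)$.

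Equivalences and colimits of modules are detected on underlying spectra. So $F$ induces a colimit-preserving functor $\cT_{/M}\to\Mod_{\mtm}$, which we still call $F$. By \eqref{eq:thom}, the local system $a\mapsto F(\{a\})$ has underlying local system of spectra $a\mapsto S^{-T_aM}$. This says that the value of $F$ on the path fibration is $S^{-TM}$ as an $A$-module, and $\alpha$ turns its commuting $\mtm$-action into a $\bbD M$-action.

We finish as Royer does, by evaluating on points. Applying $F$ to the natural equivalence $X\simeq\colim_aX_a\times\{a\}$ in $\cT_{/M}$ gives
\[
F(X)\simeq\colim_{a\in M}\ \Sigma^\infty_+X_a\wedge F(\{a\})\simeq\alpha^*\bigl(\Sigma^\infty_+X_*\wedge_AS^{-TM}\bigr).\qedhere
\]
\end{proof}

\begin{rmk}
The proof of (1) also identifies $\xtm$ with the $\End_A(\bbS)$-module $\Hom_A(\bbS,\Sigma^\infty_+X_*)$. This expression involves neither the embedding nor $\epsilon$. So generalized string topology is independent of these choices, and its colimit-preserving extension to parametrized spectra is $\Hom_A(\bbS,-)$.
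\end{rmk}

\end{document}
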